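\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\T}{\mathsf T}

\title[The product formula at zero temperature]{Finite Free Convolution and the Product Formula at Zero Temperature}
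\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Finite free convolution is the limit as $\beta\to\infty$ of $\beta$-addition, whose positivity is a long-standing conjecture. We prove the zero-temperature form of this conjecture in every degree. At exponential scale, a product of two multivariate Bessel functions is a maximum of Bessel functions, penalized by a nonnegative convex rate function on a polytope of real spectra. The rate function vanishes only at the finite free convolution, and the associated log-density is jointly concave in all three spectra. It follows that Walsh's real-rootedness theorem holds in an arbitrary external field, that exponentially tilted $\beta$-addition crystallizes on a real spectrum, and that frozen spherical integrals of every rank are subadditive under finite free convolution. The proof realizes the gradient of the rate function as a joint eigenvalue of commuting symmetric matrices attached to a star-shaped graph. We show that every eigenvalue of such a family continues to the gradient of a single concave function on a convex polyhedron. Positivity at finite $\beta$ is not proved.
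\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The sum of two independently rotated self-adjoint matrices has a random spectrum. Real, complex and quaternionic matrices give three such operations, indexed by $\beta=1,2,4$, and special functions extend them formally to all $\beta>0$. Finite free convolution is the endpoint $\beta=\infty$ of this family. For that endpoint there is now an information theory. Garza-Vargas, Srivastava and Stier proved Stam and entropy-power inequalities \cite{GVS}, and Hashemi and Hyun determined their equality cases by means of a symmetric pencil \cite{HH}. A more basic question about the family remains open: is it made of probability measures?

Fix $n\geq2$, let $\cW=\{a\in\R^n:a_1>\dots>a_n\}$, and write
\[
 P_a(z)=\prod_i(z-a_i),\qquad \Delta(a)=\prod_{i<j}(a_i-a_j),\qquad
 s(a)_i=\sum_{j\neq i}\frac1{a_i-a_j},\qquad \tr a=\sum_i a_i .
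\]
We denote by $a\boxplus b$ the decreasing root vector of the finite free convolution $P_a\boxplus_nP_b$, which is real by Walsh's theorem \cite{Walsh,MSS}. Put $k=\beta/2$, and let $J_k(a,\lambda)$ be the Bessel function of type $A_{n-1}$ with multiplicity $k$, normalized by $J_k(a,0)=1$. For $\beta=1,2,4$ it is the spherical integral. The $\beta$-sum of $a$ and $b$ is the compactly supported symmetric distribution $\nu^k_{a,b}$ such that
\begin{equation}\label{eq:product}
 J_k(a,\lambda)J_k(b,\lambda)=\ip{\nu^k_{a,b}}{J_k(\,\cdot\,,\lambda)} ;
\end{equation}
see \cite[\S2]{GM}. The positivity conjecture asserts that $\nu^k_{a,b}$ is a probability measure for every $k>0$ \cite{Rosler,GM}. It would follow from Stanley's conjecture on Jack polynomials \cite[Conjecture~8.3]{Stanley}.

Gorin and Marcus showed that $\nu^k_{a,b}$ converges, on polynomial test functions, to the point mass at $a\boxplus b$ \cite[Theorem~1.2]{GM}. So Walsh's theorem is what positivity says at the level of the law of large numbers. We study the level of large deviations, where the relevant function is
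\[
 \Lambda(a,\lambda)=\lim_{k\to\infty}\frac1k\log J_k(a,k\lambda).
\]
This limit has an elementary description. Let $H(a,\lambda)$ act on functions on $S_n$ by
\[
 (H\phi)(\sigma)=\phi(\sigma)\sum_ia_i\lambda_{\sigma(i)}+\sum_{i<j}\bigl(\phi(\sigma\circ(ij))-\phi(\sigma)\bigr),
\]
and let $E(a,\lambda)$ be its largest eigenvalue. Then
\begin{equation}\label{eq:Lambda}
 \Lambda(a,\lambda)=\int_0^1E(ra,\lambda)\,\frac{dr}r .
\end{equation}
We take \eqref{eq:Lambda} as the definition and prove the limit in Lemma~\ref{lem:limit}.

If the conjecture holds, the measures $\nu^k_{a,b}$ satisfy a large deviation principle along a subsequence. Varadhan's lemma then turns \eqref{eq:product} into
\begin{equation}\label{eq:maxplus}
 \Lambda(a,\lambda)+\Lambda(b,\lambda)=\max_c\bigl\{\Lambda(c,\lambda)-I(c)\bigr\},\qquad I\geq0,
\end{equation}
with $c$ ranging over real spectra. For signed distributions there is no reason for such a formula, since cancellation can move the dominant contribution to a complex spectrum. We prove \eqref{eq:maxplus} unconditionally, with a convex rate function.

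\subsection{Main idea}
A maximizer in \eqref{eq:maxplus} must satisfy
\begin{equation}\label{eq:tilt}
 \nabla_\lambda\Lambda(c,\lambda)=\nabla_\lambda\Lambda(a,\lambda)+\nabla_\lambda\Lambda(b,\lambda).
\end{equation}
This equation exhibits $c$ as the spectrum of a Calogero--Moser matrix. That matrix is not symmetric, and it is unclear why its spectrum should be real.

We therefore reverse the roles of the variables, regarding $(a,b,c)$ as given and $\lambda$ as unknown. Equation \eqref{eq:tilt} becomes the equilibrium condition for a system of logarithmic charges attached to a graph with three legs. The gradient of the equilibrium energy with respect to $x=(a,b,c)$ is a joint eigenvalue of commuting symmetric matrices
\begin{equation}\label{eq:G}
 G_x(\xi)=\sum_j\frac{\ell_j(\xi)}{\ell_j(x)}\,\Omega_j ,
\end{equation}
where the $\ell_j$ are linear forms and the $\Omega_j$ are positive semidefinite. Symmetry keeps the eigenvalue real. The sign of the $\Omega_j$ makes the energy locally concave.

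The remaining difficulty is global. Eigenvalue branches of a symmetric family can be permuted by continuation around a real loop, as happens for the curves in \cite{HH}. Here, however, $G$ is a closed one-form, so $d+i\tau G$ is a flat unitary connection for every real $\tau$. Letting $\tau\to\infty$ shows that small loops permute nothing. The energy therefore extends to one concave function on a convex cone. It supplies the rate function, and the maximum in \eqref{eq:maxplus} is then evaluated by a Perron--Frobenius argument.

\subsection{Main results}

\begin{theorem}[The product formula at zero temperature]\label{thm:main}
For all $a,b\in\cW$ there are a bounded, relatively open convex polytope $K(a,b)\subset\cW$ in the hyperplane $\tr c=\tr a+\tr b$, and a convex $C^1$ function $I_{a,b}\colon K(a,b)\to[0,\infty)$, with the following properties.
\begin{enumerate}
\item For every $\lambda\in\R^n$,
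\[
 \Lambda(a,\lambda)+\Lambda(b,\lambda)=\max_{c\in K(a,b)}\bigl\{\Lambda(c,\lambda)-I_{a,b}(c)\bigr\}.
\]
\item The function $I_{a,b}$ vanishes exactly at $a\boxplus b$ and tends to $+\infty$ at the boundary.
\item The triples $(a,b,c)$ with $a,b\in\cW$ and $c\in K(a,b)$ form a convex polyhedral cone, on which
\[
 \Phi(a,b,c)=2\log\Delta(a)+2\log\Delta(b)-I_{a,b}(c)
\]
is concave.
\end{enumerate}
\end{theorem}

The factor $\Delta(a)^{2k}\Delta(b)^{2k}$ is the eigenvalue density of Lebesgue measure on pairs of matrices. Part (3) thus says that the joint weight of the three spectra is log-concave at zero temperature.

For a vector $\mu$ with distinct coordinates and $h\in\C^n$, let $L(\mu,h)$ be the Calogero--Moser matrix
\[
 L(\mu,h)_{ii}=h_i+s(\mu)_i,\qquad L(\mu,h)_{ij}=\frac1{\mu_i-\mu_j}\quad(i\neq j).
\]
We will see that $L(\lambda,\nabla_\lambda\Lambda(a,\lambda))$ has spectrum $a$. The next result says that adding these gradients preserves real spectrum.

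\begin{theorem}[Walsh's theorem in an external field]\label{thm:walsh}
Let $a,b\in\cW$, and let $\lambda\in\R^n$ have distinct coordinates. Then
\[
 L\bigl(\lambda,\ \nabla_\lambda\Lambda(a,\lambda)+\nabla_\lambda\Lambda(b,\lambda)\bigr)
\]
has $n$ distinct real eigenvalues. Their vector $a\boxplus^\lambda b\in\cW$ solves \eqref{eq:tilt} and is the unique maximizer in Theorem~\ref{thm:main}(1). The operation $\boxplus^\lambda$ is commutative and associative. Moreover, $a\boxplus^{r\lambda}b$ tends to $a\boxplus b$ as $r\to0$, and to $a+b$ as $r\to\infty$.
\end{theorem}

These operations describe $\beta$-addition under an exponential tilt.

\begin{corollary}[Crystallization in an external field]\label{cor:crystal}
Under the same hypotheses, for every symmetric polynomial $f$,
\[
 \lim_{k\to\infty}\frac{\ip{\nu^k_{a,b}}{f\,J_k(\,\cdot\,,k\lambda)}}{\ip{\nu^k_{a,b}}{J_k(\,\cdot\,,k\lambda)}}=f(a\boxplus^\lambda b).
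\]
\end{corollary}

Each such tilt is a test of the positivity conjecture, since a non-real limit would disprove it for large $\beta$. The corollary shows that the conjecture passes all of these tests.

\begin{corollary}[Subadditivity in every rank]\label{cor:sub}
For all $a,b,\lambda\in\R^n$,
\[
 \Lambda(a\boxplus b,\lambda)\leq\Lambda(a,\lambda)+\Lambda(b,\lambda).
\]
If $a,b\in\cW$, equality holds exactly when $\lambda$ is a constant vector.
\end{corollary}

For $\lambda=(g,0,\dots,0)$ with $g>0$, one has $E(a,\lambda)=g\cdot\operatorname{maxroot}(gP_a-P_a')-n$. In that case the corollary is the integrated form of the Cauchy-transform inequality of Marcus, Spielman and Srivastava \cite{MSS}. For large $\lambda$ it reduces to the majorization of $a\boxplus b$ by $a+b$.

\begin{example}[Degree two]\label{ex:two}
Let $a=(A,-A)$, $b=(B,-B)$, $c=(C,-C)$ and $\lambda=(l,-l)$. Then $E(a,\lambda)=\sqrt{1+4A^2l^2}-1$, and \eqref{eq:tilt} reads
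\[
 \sqrt{1+4C^2l^2}=\sqrt{1+4A^2l^2}+\sqrt{1+4B^2l^2}-1 .
\]
Integrating $dI/dC=E(c,\lambda)/C$ gives
\[
 I_{a,b}(c)=-\log\Bigl(1-\Bigl(\frac{C^2-A^2-B^2}{2AB}\Bigr)^2\Bigr),\qquad |A-B|<C<A+B .
\]
Up to a constant, $\Phi$ is the sum of the logarithms of the four factors in Heron's formula. Finite free convolution is the right triangle.
\end{example}

\subsection{Discussion}
We stop short of the positivity conjecture itself. We prove neither that $\nu^k_{a,b}$ is positive for large $k$, nor a large deviation principle for it. Theorem~\ref{thm:main} is the identity that those statements would imply. We also leave open whether $K(a,b)$ is always the interior of Horn's polytope, as it is in Example~\ref{ex:two}.

The closest earlier results are the law of large numbers in \cite{GM} and the rank-one inequality in \cite{MSS}. For fixed $\beta$ and $n\to\infty$, the analogous combination of three spherical integrals gives the large deviation bounds of Belinschi, Guionnet and Huang \cite{BGH}. Log-concavity for the classical Horn problem goes back to Okounkov \cite{Okounkov}, and the star-shaped graph is familiar from the quiver approach to that problem \cite{DW}.

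Several of our tools come from the Gaudin model. Deducing reality from self-adjointness is the method of Mukhin, Tarasov and Varchenko \cite{MTV}. The matrices \eqref{eq:G} are the dynamical Hamiltonians of \cite{FMTV}. Section~\ref{sec:trees} is a spanning-tree version of the constructions of Schechtman and Varchenko \cite{SV,Varchenko}, including the relation between Bethe norms and Hessians. We prove what we need there because our setting is of Kac--Moody type and has a linear potential. The Wronskian form of the equilibrium equations follows \cite{MV}, and Wilson \cite{Wilson} explains the relation of Calogero--Moser matrices to line bundles on cuspidal curves. To our knowledge, the concavity theorem of Section~\ref{sec:concave} and its application to $\beta$-addition are new.

Section~\ref{sec:prelim} collects the properties of $\Lambda$. Sections~\ref{sec:concave} and~\ref{sec:trees} do not mention convolution and apply to arbitrary graphs. Section~\ref{sec:star} specializes them to the star, and Section~\ref{sec:proof} proves the main results.

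\section{Finite free and Bessel preliminaries}\label{sec:prelim}

Let $D_a$ be the polynomial of degree at most $n$ with $D_a(\partial)z^n=P_a$. Then $D_a(0)=1$, and $D_{a\boxplus b}\equiv D_aD_b$ modulo $z^{n+1}$. If $a,b\in\cW$, then $a\boxplus b\in\cW$, by the theorem of Fujie recalled in \cite[\S2]{HH}. For a monic polynomial $f$, we write $\tr f$ for the sum of its roots.

Given $v\in\C^n$, put $f(z)=P_\mu(z)\sum_lv_l/(z-\mu_l)$. Differentiation gives $f'(\mu_i)+h_if(\mu_i)=P_\mu'(\mu_i)(L(\mu,h)v)_i$. Hence $v$ is an eigenvector of $L(\mu,h)$ with eigenvalue $x$ exactly when
\begin{equation}\label{eq:eigenpoly}
 f'(\mu_i)+h_if(\mu_i)=xf(\mu_i)\qquad\text{for all }i.
\end{equation}
We then call $f$ an \emph{eigenpolynomial}. If $\sum_lv_l=1$, it is monic of degree $n-1$, and
\begin{equation}\label{eq:trace}
 \tr\mu-\tr f=\ip\mu v .
\end{equation}
The matrix $L(\mu,0)$ represents differentiation and is nilpotent. Since $\|s(\mu)\|^2=\sum_{i\neq j}(\mu_i-\mu_j)^{-2}$ for real $\mu$, we also have, for real $\mu$ and $h$,
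\begin{equation}\label{eq:square}
 \tr L(\mu,h)^2=\|h\|^2+2\sum_{i<j}\frac{h_i-h_j}{\mu_i-\mu_j}.
\end{equation}

By the Perron--Frobenius theorem, $E(a,\lambda)$ is a simple eigenvalue with a positive eigenvector $\psi$. So $E$ is real analytic. It is convex and permutation invariant in each argument, and $E(0,\lambda)=0$. It satisfies
\[
 E(a,\lambda)=E(\lambda,a),\qquad E(ra,\lambda)=E(a,r\lambda),\qquad E(a,\lambda+r\one)=E(a,\lambda)+r\tr a .
\]
The function $\Lambda$ inherits all these properties, and $\ip a{\nabla_a\Lambda}=\ip\lambda{\nabla_\lambda\Lambda}=E$.

\begin{lemma}[Calogero--Moser structure]\label{lem:CM}
Let $a\in\cW$ and $\lambda\in\R^n$, and put $h=\nabla_a\Lambda$ and $d=\nabla_\lambda\Lambda$.
\begin{enumerate}
\item The characteristic polynomial of $L(a,h)$ is $P_\lambda$.
\item If $\lambda$ has distinct coordinates, there is an invertible doubly stochastic matrix $Q$ with
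\[
 QL(\lambda,d)=\diag(a)Q,\qquad Q\lambda=h,\qquad \lambda^\T Q^{-1}=(h+2s(a))^\T .
\]
\item If $h'\in\R^n$ and $L(a,h')$ has characteristic polynomial $P_\lambda$, then $\ip a{h'}$ is an eigenvalue of $H(a,\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define symmetric operators
\[
 (H_i\phi)(\sigma)=\lambda_{\sigma(i)}\phi(\sigma)+\sum_{j\neq i}\frac{\phi(\sigma\circ(ij))-\phi(\sigma)}{a_i-a_j}.
\]
A direct calculation shows that they commute and that $\sum_ia_iH_i=H$. Thus the unit Perron vector $\psi_r$ of $H(ra,\lambda)$ is an eigenvector of $rH_i(ra,\lambda)$. Its eigenvalue vanishes at $r=0$. By first-order perturbation, the derivative of this eigenvalue is $\sum_\sigma\lambda_{\sigma(i)}\psi_r(\sigma)^2=(\partial_{a_i}E)(ra,\lambda)$. Integration gives $H_i\psi=h_i\psi$.

Normalize $\psi$ to have sum one, and put $Q_{il}=\sum_{\sigma(i)=l}\psi(\sigma)$. Summing $H_i\psi=h_i\psi$ over the permutations with $\sigma(i)=l$ gives
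\begin{equation}\label{eq:Q}
 L(a,h)^\T Q=Q\diag(\lambda).
\end{equation}
For distinct $\lambda_l$, this shows that $Q$ is invertible and proves (1). The general case of (1) follows by continuity. Exchanging $a$ and $\lambda$ transposes $Q$, which gives the first identity in (2). The other two follow from \eqref{eq:Q}, together with $L(a,h)^\T\one=h$ and $L(a,h)\one=h+2s(a)$.

For (3), the determinant $\det(\ip a{h'}-H(a,\lambda))$ is a symmetric polynomial in $\lambda$. Substituting the coefficients of the characteristic polynomial of $L(a,h')$ turns it into a polynomial in $h'$ alone. This polynomial vanishes on the image of the map $\cW\ni\lambda\mapsto\nabla_a\Lambda$. By (1) the map is injective, so its image is open. The polynomial is therefore zero.
\end{proof}

\begin{lemma}[The frozen limit]\label{lem:limit}
Locally uniformly in $a,\lambda\in\R^n$, we have $\log J_k(a,k\lambda)=k\Lambda(a,\lambda)+O(1)$. If $a$ and $\lambda$ have distinct coordinates, then for every multi-index $\rho$,
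\[
 k^{-|\rho|}\,\partial_\lambda^\rho\bigl[J_k(a,k\lambda)\bigr]\big/J_k(a,k\lambda)\longrightarrow(\nabla_\lambda\Lambda)^\rho .
\]
\end{lemma}

\begin{proof}
Let $\Psi(a)_\sigma$ be the Dunkl kernel evaluated at $a$ and $(k\lambda_{\sigma(i)})_i$. These numbers are positive, they equal one at $a=0$, and their average is $J_k(a,k\lambda)$ \cite{RoslerNotes}. As in \cite{RdJ}, we write the defining equations of the kernel as a first-order system, $\partial_{a_i}\Psi=kH_i\Psi$. It follows that $r\,\partial_r\Psi(ra)=kH(ra,\lambda)\Psi(ra)$.

Write $\Psi(ra)=\alpha_r(\psi_r+v_r)$ with $v_r\perp\psi_r$. Positivity bounds $v_r$ independently of $k$. Therefore
\[
 (\log\alpha_r)'=\frac kr E(ra,\lambda)+O(1),\qquad (\|v_r\|^2)'\leq-2kg\|v_r\|^2+O(1),
\]
where $g>0$ bounds the gap below the top eigenvalue for $0\leq r\leq1$. The first estimate proves the first assertion. The second shows that $v_1\to0$. Now $k^{-|\rho|}\partial_a^\rho\Psi=(\prod_iH_i^{\rho_i}+O(1/k))\Psi$ and $H_i\psi=h_i\psi$. This gives the second assertion for derivatives in $a$. The symmetry $J_k(a,k\lambda)=J_k(\lambda,ka)$ completes the proof.
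\end{proof}

Since $\Lambda$ is analytic and symmetric in $\lambda$, near $\lambda=0$ we can write $\Lambda(a,\lambda)=F(a;p)$. Here $p=(p_1,\dots,p_n)$ is the vector of power sums of $\lambda$, and $F$ is analytic. Put
\[
 \delta_{a,p}(z)=\sum_{j=1}^nj\,\partial_{p_j}F(a;p)\,z^{j-1},\qquad\text{so that}\qquad\partial_{\lambda_i}\Lambda=\delta_{a,p}(\lambda_i).
\]

\begin{lemma}[The zero field]\label{lem:cumulant}
For $a\in\cW$, we have $\delta_{a,0}\equiv-D_a'/D_a$ modulo $z^n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:CM}(2) and \eqref{eq:eigenpoly}, the operator $f\mapsto f'+\delta_{a,p}f\bmod P_\lambda$ on polynomials of degree less than $n$ has spectrum $a$. Let $\lambda\to0$, and put $D=\exp(-\int_0^z\delta_{a,0})$. The congruence $f'+\delta_{a,0}f\equiv xf$ modulo $z^n$ is equivalent to $f\equiv f(0)De^{xz}$ modulo $z^{n+1}$. It has a nonzero solution of degree less than $n$ exactly when the coefficient of $z^n$ in $De^{xz}$ vanishes, that is, when $D(\partial_x)x^n=0$. Hence $D(\partial_x)x^n=P_a(x)$.
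\end{proof}

\section{Commuting pencils and concave branches}\label{sec:concave}

Let $X$ be a finite-dimensional real vector space and $V$ a Euclidean space. Let $\ell_j$ be finitely many nonzero linear forms on $X$, and let $\Omega_j$ be positive semidefinite operators on $V$. After merging terms, we may assume that no two forms are proportional. A point is \emph{regular} if no $\ell_j$ vanishes there. We assume that for every regular $x$, the operators $G_x(\xi)$ in \eqref{eq:G} commute as $\xi$ ranges over $X$. As a matrix-valued one-form, $G$ then satisfies
\[
 dG=0,\qquad G\wedge G=0 .
\]

A \emph{joint eigenvalue} at $x$ is a covector $\theta$ such that $G_x(\xi)v=\theta(\xi)v$ for some $v\neq0$ and all $\xi$. Let $Z$ be the set of regular points with the largest number of distinct joint eigenvalues. This number is the dimension of the algebra generated by the $G_x(\xi)$, so $Z$ is the complement of a proper algebraic set. On $Z$, the joint eigenvalues and their spectral projections are locally analytic.

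An \emph{arc} will mean a real analytic map from $[0,1]$ to $X$ that meets $Z$. All but finitely many parameter values are then mapped into $Z$. A \emph{branch} on an open set is a continuous one-form which is a joint eigenvalue at the points of $Z$ and is analytic along every arc. Using segments, we see that two branches on a connected set agree if they agree near one point.

\begin{theorem}[Concave continuation]\label{thm:concave}
Let $\theta$ be a joint eigenvalue depending continuously on the points of a ball in $Z$. There are an open convex polyhedron $\cD$ containing the ball and a concave $C^1$ function $\Phi$ on $\cD$, such that $d\Phi$ is a branch extending $\theta$ and $\Phi\to-\infty$ at every boundary point of $\cD$.
\end{theorem}

We begin with the local structure, which has to be understood at non-regular points as well.

\begin{lemma}[Local structure]\label{lem:local}
Every $x_0\in X$ has a ball $O$ around it, a constant $\kappa>0$, and finitely many concave $C^1$ functions $\varphi_i$ on $O$, with the following properties. Each $d\varphi_i$ is a branch and satisfies $|d\varphi_i(x-x_0)|<\kappa$ at $x\in O$. Every other joint eigenvalue at a point $x\in O\cap Z$ satisfies $\theta(x-x_0)>2\kappa$. If $x_0$ is regular, there are no other joint eigenvalues.
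\end{lemma}

\begin{proof}
\emph{Removing the poles.} The operator $M(x)=G_x(x-x_0)$ is analytic near $x_0$, and $M(x_0)$ is the sum of the $\Omega_j$ with $\ell_j(x_0)=0$. Choose $O$ and $\kappa$ so that the eigenvalues of $M(x)$ issuing from zero lie in $(-\kappa,\kappa)$ and all others exceed $2\kappa$. We also arrange that $O$ meets only those hyperplanes $\ell_j=0$ that contain $x_0$. The spectral projection $\Pi(x)$ of the first group is analytic and commutes with $G_x$. It is the identity if $x_0$ is regular.

Suppose that $\ell_j(x_0)=0$. Taking residues shows that $\Omega_j$ commutes with $\Pi(x)$ on the hyperplane $\ell_j=0$. There, $\tr(\Omega_j\Pi(x))$ is continuous and takes finitely many values. It vanishes at $x_0$, since $\ker M(x_0)\subset\ker\Omega_j$. Hence $\Omega_j\Pi=0$ on the hyperplane, and $G\Pi$ extends analytically to $O$.

Choose an analytic orthonormal frame $R$ for the range of $\Pi$. Put $\widehat G=R^\T GR$ and $\nabla=d+R^\T dR$. From $GR=R\widehat G$ and $dG=0$ we get
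\begin{equation}\label{eq:codazzi}
 (\nabla_\eta\widehat G)(\xi)=(\nabla_\xi\widehat G)(\eta)
\end{equation}
for constant vectors $\xi,\eta$. We also have $\widehat G\wedge\widehat G=0$. Consequently, for real $\tau$, the unitary connection $\nabla+i\tau\widehat G$ has the same curvature as $\nabla$. The holonomy of a unitary connection differs from the identity by at most the curvature bound times the area of a spanning surface. So there is $\rho>0$ such that, for all $\tau$, the holonomy around every loop of length at most $\rho$ is within $1/4$ of the identity. Shrink $O$ so that its triangles have perimeter at most $\rho$.

\emph{Adiabatic transport.} Let $\theta_i$ and $\Pi_i$ denote the joint eigenvalues and projections of $\widehat G$. By Rellich's theorem \cite[Chapter~II, \S6]{Kato}, they continue analytically along any arc $\gamma$ in $O$ that starts in $Z$. We claim that the parallel transport $U_\tau$ along $\gamma$ satisfies
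\begin{equation}\label{eq:adiabatic}
 U_\tau\Pi_i(0)U_\tau^{-1}\longrightarrow\Pi_i(1)\qquad(\tau\to\infty).
\end{equation}
On $Z$, put $B_{ij}(\eta)=\Pi_i(\nabla_\eta\Pi_j)\Pi_j$ for $i\neq j$. The diagonal blocks of \eqref{eq:codazzi} give $d\theta_i=0$. The off-diagonal blocks give
\[
 (\theta_i-\theta_j)(\xi)\,B_{ij}(\eta)=(\theta_i-\theta_j)(\eta)\,B_{ij}(\xi).
\]
Thus, if $(\theta_i-\theta_j)(\gamma')$ vanishes identically along the arc, so does $B_{ij}(\gamma')$.

We now follow Kato's proof of the adiabatic theorem \cite{KatoAd}. Let $T$ solve $\nabla_{\gamma'}T=\sum_i(\nabla_{\gamma'}\Pi_i)\Pi_iT$ with $T(0)=\mathrm{Id}$. It is unitary and carries $\Pi_i(0)$ to $\Pi_i(r)$. Let $\phi_i(r)=\int_0^r\theta_i(\gamma')$, and write a parallel section as $T\sum_je^{-i\tau\phi_j}\Pi_j(0)w$. Then
\[
 w'=-\sum_{j\neq l}e^{i\tau(\phi_j-\phi_l)}\,T^{-1}B_{jl}(\gamma')T\,w .
\]
Each coefficient either vanishes or has a nonconstant analytic phase. The coefficients are therefore bounded, and their indefinite integrals tend uniformly to zero. Integration by parts gives $w(1)-w(0)\to0$, which proves \eqref{eq:adiabatic}.

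\emph{Triviality of the monodromy.} Consider a loop of length at most $\rho$, made of arcs with endpoints in $Z$. Continuation around it permutes the $\Pi_i$. By \eqref{eq:adiabatic} and the holonomy bound, each projection moves by at most $1/2$ in norm. Distinct mutually orthogonal projections are at distance one, so the permutation is trivial.

Label the joint eigenvalues on $O\cap Z$ by continuation along segments from one base point. Triangles show that the labels are preserved along every segment with endpoints in $Z$. Loops made of a short subarc and its chord show that they are preserved along every arc.

On $Z$, the derivative of $\theta_i$ is $\tr(\Pi_i\nabla\widehat G)/\tr\Pi_i$, which is bounded. Thus $\theta_i$ is Lipschitz and extends to a branch on $O$. It is closed, so $\theta_i=d\varphi_i$. Finally, regarding $\Pi_i$ as a projection in $V$, we have on $Z$
\[
 \partial_\eta^2\varphi_i=-\sum_j\frac{\ell_j(\eta)^2}{\ell_j(x)^2}\,\frac{\tr(\Pi_i\Omega_j)}{\tr\Pi_i}\leq0 .
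\]
Hence $\varphi_i$ is concave on segments with endpoints in $Z$, and by continuity on $O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:concave}]
Consider the space of germs of $C^1$ functions whose differential is a branch. By the identity principle it is Hausdorff, and it projects to $X$ by a local homeomorphism. By Lemma~\ref{lem:local}, its germs at $x_0$ are those of the $\varphi_i$, up to constants. Let $\cM$ be the connected component of a primitive of $\theta$. Evaluation of germs defines a locally concave function $\Phi$ on $\cM$.

We first prove an extension property. \emph{If a segment $x(r)$, $0\leq r\leq1$, is lifted to $\cM$ for $r<1$, and $\Phi$ is bounded below on the lift, then the lift extends to $r=1$.} Apply Lemma~\ref{lem:local} at $x_0=x(1)$. For $r$ near one, either the lifted germs are those of one $\varphi_i$ plus a constant, or they all satisfy $d\Phi(x(r)-x_0)\geq2\kappa$. In the second case $d\Phi/dr\leq-2\kappa/(1-r)$, so $\Phi\to-\infty$. In the first case the lift extends.

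The rest is the usual passage from local to global convexity. Suppose that $\tilde x$ is joined to $\tilde y$ by a lifted segment, and let $\tilde z_u$, $0\leq u\leq1$, be a lifted segment starting at $\tilde y$. Consider the set of $u$ for which $\tilde x$ is joined to $\tilde z_u$ by a lifted segment. It contains zero and is open. On all these lifts, concavity gives
\[
 \Phi\geq\min\Bigl\{\Phi(\tilde x),\ \min_u\Phi(\tilde z_u)\Bigr\}.
\]
At a limiting value of $u$, every partial lift of the segment is a limit of the nearby lifts and obeys the same bound. By the extension property the whole segment lifts, and it ends at $\tilde z_u$ because $\cM$ is Hausdorff. The set is therefore closed, and equals $[0,1]$.

Any two points of $\cM$ are joined by a lifted polygonal path, and hence by a lifted segment. So the projection is injective, its image $\cD$ is convex, and $\Phi$ is concave on $\cD$. By the extension property, $\Phi\to-\infty$ along every segment leading to a boundary point. For a concave function this implies the unrestricted limit. Finally, the second case above cannot occur at a regular point. The boundary of $\cD$ thus lies in the hyperplanes $\ell_j=0$, so $\cD$ is a polyhedron.
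\end{proof}

\section{Spanning trees and positivity}\label{sec:trees}

We now construct families to which Theorem~\ref{thm:concave} applies. Let $A$ be a finite set with $|A|\geq2$, colored by the vertices of a finite simple graph. For distinct $i,j\in A$, put
\[
 w_{ij}=\begin{cases}1&\text{if the colors are adjacent},\\-2&\text{if the colors are equal},\\0&\text{otherwise}.\end{cases}
\]
For $x\in\R^A$ with sum zero, consider
\[
 W_x(t)=\sum_ix_it_i-\sum_{\{i,j\}}w_{ij}\log(t_i-t_j)
\]
on $\C^A$ modulo translations. A \emph{critical point} is a vector $t$ with $t_i\neq t_j$ whenever $w_{ij}\neq0$, and
\begin{equation}\label{eq:bethe}
 x_i=\sum_{j\neq i}\frac{w_{ij}}{t_i-t_j}\qquad(i\in A).
\end{equation}
Write $x(S)=\sum_{i\in S}x_i$. Let $X_A$ be the space of sum-zero vectors that are constant on colors. We assume that $x(S)$ is a nonzero form on $X_A$ for every nonempty proper subset $S$. This is automatic if some color is used exactly once.

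\begin{proposition}[Critical points are eigenvalues]\label{prop:gaudin}
There are a Euclidean space $V$ and positive semidefinite operators $\Omega_S$ on it, indexed by the cuts $\{S,S^c\}$ of $A$, such that the operators
\[
 G_x(\xi)=\sum_{\{S,S^c\}}\frac{\xi(S)}{x(S)}\,\Omega_S\qquad(\xi\in X_A)
\]
commute for every regular $x\in X_A$. If $t$ is a nondegenerate critical point of $W_x$, then $\xi\mapsto\sum_i\xi_it_i$ is a joint eigenvalue at $x$.
\end{proposition}

We use one partial-fraction identity twice. For an ordering $\sigma=(i_1,\dots,i_m)$ of a set, put $C_\sigma(t)=\prod_{r<m}(t_{i_r}-t_{i_{r+1}})^{-1}$. If a new element $j$ is inserted in every possible position before a given element $l$ of $\sigma$, the resulting sum telescopes:
\begin{equation}\label{eq:insert}
 \sum_{\sigma'}C_{\sigma'}(t)=\frac{C_\sigma(t)}{t_j-t_l}.
\end{equation}
Removing leaves one at a time, we obtain for every rooted tree the case of Greene's identity \cite{Greene} that we need:
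\begin{equation}\label{eq:greene}
 \sum_{\sigma:\ \text{each vertex precedes its parent}}C_\sigma(t)=\prod_{j\neq\text{root}}\frac1{t_j-t_{\text{parent}(j)}} .
\end{equation}

Order $A$, and write $t_e=t_i-t_j$ for an edge $e=\{i<j\}$. For a spanning tree $T$ of the complete graph on $A$, put
\[
 w_T=\prod_{e\in T}w_e,\qquad u(t)_T=\prod_{e\in T}t_e^{-1}.
\]
Give the functions on spanning trees the bilinear form $\ip u{u'}=\sum_Tw_Tu_Tu'_T$. Let $U_A$ be the real span of the vectors $u(t)$ with $t$ real and simple. The group $\fS_A$ of color-preserving permutations acts on $U_A$ by $\pi u(t)=u(\pi t)$. This action is by signed permutations of trees, and it preserves the form. We use the same notation for subsets of $A$.

The form is indefinite in general. It becomes nonnegative after symmetrization.

\begin{lemma}[Positivity]\label{lem:psd}
For every nonempty $S\subset A$, the form is positive semidefinite on the $\fS_S$-invariants in $U_S$.
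\end{lemma}

\begin{proof}
Take the Kac--Moody algebra whose Dynkin diagram is the graph of colors, with Chevalley generators $e_q,f_q$. Take its irreducible module whose highest weight equals one on every simple coroot, with highest vector $v$. This module is integrable. By \cite[Theorem~11.7]{Kac}, it carries a positive definite inner product for which $\|v\|=1$ and $e_q$ is adjoint to $f_q$.

Adjoin a vertex $0$ to $S$, with $t_0=0$ and $w_{i0}=1$. Write $f_i$ for the generator of the color of $i$, and define
\[
 \omega_S(t)=\sum_{\sigma=(i_1,\dots,i_m,0)}C_\sigma(t)\,f_{i_1}\cdots f_{i_m}v ,
\]
summing over all orderings of $S$. The operator $e_q$ deletes a letter $i_r$ of color $q$, with coefficient $\sum_lw_{i_rl}$, where $l$ runs over the later elements of $\sigma$. By \eqref{eq:insert},
\[
 e_q\,\omega_S(t)=\sum_{j\text{ of color }q}\Bigl(\sum_{l\in S\cup\{0\},\ l\neq j}\frac{w_{jl}}{t_j-t_l}\Bigr)\omega_{S\setminus j}(t).
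\]
Iterating this formula, with $i_{m+1}=0$, gives
\[
 \bigl(f_{i_1}\cdots f_{i_m}v,\ \omega_S(t)\bigr)=\sum_{\pi\in\fS_S}\ \prod_{r=1}^m\ \sum_{r'>r}\frac{w_{i_ri_{r'}}}{(\pi t)_{i_r}-(\pi t)_{i_{r'}}} .
\]
The expanded product is a sum over the trees rooted at $0$ in which each vertex precedes its parent. Multiply by $C_\sigma(t')$, sum over $\sigma$, and apply \eqref{eq:greene}. The result is
\[
 \bigl(\omega_S(t'),\omega_S(t)\bigr)=\sum_{\pi\in\fS_S}\ \sum_{T\text{ on }S\cup\{0\}}\ \prod_{e\in T}\frac{w_e}{t'_e\,(\pi t)_e}.
\]
The right side is thus a positive semidefinite kernel in $(t,t')$. Translate all coordinates of $t$ and $t'$ in $S$ by $N$, multiply by $N^2$, and let $N\to\infty$. Only trees with a single edge at $0$ survive, and the limit is $|S|\sum_\pi\ip{u(t')}{u(\pi t)}$. The symmetrized vectors $\sum_\pi u(\pi t)$ span the invariants, so the lemma follows.
\end{proof}

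\begin{proof}[Proof of Proposition~\ref{prop:gaudin}]
\emph{The operators.} At first we allow arbitrary real weights $w_e$ and arbitrary sum-zero vectors $x,\xi\in\R^A$, with all $x(S)\neq0$. For an edge $e=\{i<j\}$ crossing the cut, let $\eps_S(e)=1$ if $i\in S$, and $\eps_S(e)=-1$ otherwise. For a union $F$ of spanning trees of $S$ and $S^c$, put
\[
 (\partial_Su)_F=\sum_{e\text{ crossing}}\eps_S(e)\,w_e\,u_{F+e},\qquad(\Omega_Su)_{F+e}=\eps_S(e)\,(\partial_Su)_F .
\]
Set $(\Omega_Su)_T=0$ if $T$ crosses the cut more than once. Then
\begin{equation}\label{eq:cut}
 \ip{\Omega_Su}{u'}=\ip{\partial_Su}{\partial_Su'},\qquad
 \partial_Su(t)=\Bigl(\sum_{i\in S,\,j\notin S}\frac{w_{ij}}{t_i-t_j}\Bigr)\,u(t|_S)\otimes u(t|_{S^c}).
\end{equation}
At a critical point, the scalar in parentheses is $x(S)$. Each edge $e$ of a tree $T$ determines a cut $S_e$, and $\sum_{e\in T}\xi(S_e)\eps_{S_e}(e)t_e=\sum_i\xi_it_i$. Therefore
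\begin{equation}\label{eq:eigen}
 G_x(\xi)\,u(t)=\Bigl(\sum_i\xi_it_i\Bigr)u(t).
\end{equation}

\emph{Commutativity.} Let $m=|A|$. By \eqref{eq:greene} with a fixed root, $\dim U_A\leq(m-1)!$. Suppose that all $w_e>0$. In each cyclic class of orderings of $A$, exactly one ordering has all proper initial sums of $x$ positive. On the corresponding real chamber $t_{i_1}>\dots>t_{i_m}$, taken modulo translations, the real part of $W_x$ is convex and tends to $+\infty$ at the boundary and at infinity. This gives $(m-1)!$ critical points. By \eqref{eq:eigen} their vectors have distinct joint eigenvalues, so they form a basis of $U_A$. Hence the $G_x(\xi)$ preserve $U_A$ and commute on it. The space $U_A$ does not depend on $w$, and both statements are polynomial identities in $w$. They therefore hold for all weights.

\emph{The Euclidean space.} Return to the given weights and to $x,\xi\in X_A$. Coordinates with $w_T=0$ enter neither the form nor the remaining coordinates of $\Omega_Su$, so we discard them. Then $u(t)$ is defined at every critical point, lies in $U_A\otimes\C$, and satisfies \eqref{eq:eigen}.

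The operators $G_x(\xi)$ commute with $\fS_A$. Let $V$ be the quotient of the invariants in $U_A$ by the radical of the form. It is Euclidean by Lemma~\ref{lem:psd}, and the $G_x(\xi)$ descend to commuting symmetric operators on it. By \eqref{eq:cut}, $\partial_S$ maps invariants into the tensor product of the invariants in $U_S$ and $U_{S^c}$. So $q_S(u)=\ip{\partial_Su}{\partial_Su}$ is nonnegative on invariants, again by Lemma~\ref{lem:psd}. The sum of the $q_S$ is $\ip{G_x(x)u}u$, which vanishes on the radical. Each $q_S$ therefore descends to $V$. It defines there the required positive semidefinite operator.

\emph{Nonvanishing.} Let $t$ be a nondegenerate critical point. Each $\pi t$ with $\pi\in\fS_A$ is also critical, and these points are distinct modulo translations. By \eqref{eq:eigen}, applied to all sum-zero $\xi\in\R^A$, the vectors $u(\pi t)$ are mutually orthogonal. By the matrix-tree theorem,
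\begin{equation}\label{eq:hess}
 \ip{u(t)}{u(t)}=\sum_T\prod_{e\in T}\frac{w_e}{t_e^2}
\end{equation}
is the Hessian determinant of $W_x$ with one coordinate held fixed. It is nonzero. Thus $\sum_\pi u(\pi t)$ has nonzero square, and it gives an eigenvector in $V\otimes\C$.
\end{proof}

\section{Tilted convolution as a critical point}\label{sec:star}

Take the graph with a central vertex and three legs, each with $n-1$ further vertices. Number the levels on each leg by $1,\dots,n-1$ from the outer end, and give the center level $n$. Let $A$ contain $m$ elements of each color of level $m$. A vector $t\in\C^A$ is described, up to relabeling, by monic polynomials $y^\ell_m$ of degree $m$, where $\ell=1,2,3$. The polynomial $y^\ell_n=y_n$ is common to the three legs, and $y_0^\ell=1$.

Put
\[
 X=\{(a,b,c)\in\R^{3n}:\tr a+\tr b=\tr c\},\qquad(x^1,x^2,x^3)=(a,b,-c).
\]
Assign the value $x^\ell_m-x^\ell_{m+1}$ to the color of level $m<n$ on leg $\ell$, and the value $x_n^1+x_n^2+x_n^3$ to the center. This maps $X$ onto $X_A$. We pull the operators of Proposition~\ref{prop:gaudin} back to $X$. The eigenvalue attached to $t$ becomes
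\begin{equation}\label{eq:starvalue}
 \xi\longmapsto\sum_{\ell,m}\xi^\ell_m\bigl(\tr y^\ell_m-\tr y^\ell_{m-1}\bigr).
\end{equation}

\subsection{From Calogero--Moser matrices to critical points}

\begin{lemma}[Descent]\label{lem:descent}
Let $y_m=P_\mu$ have $m\geq2$ simple roots. Suppose that $L(\mu,h)$ has distinct eigenvalues $x_1,\dots,x_m$, with monic eigenpolynomials $f_j$ of degree $m-1$. Suppose also that $y_{m-1}=f_m$ has simple roots $\tilde\mu_i$, none of which is a root of $y_m$. Then
\begin{equation}\label{eq:up}
 h_i=x_m-\frac{y_{m-1}'}{y_{m-1}}(\mu_i).
\end{equation}
If we put
\begin{equation}\label{eq:down}
 \tilde h_i=x_m+\frac{y_m'}{y_m}(\tilde\mu_i)-\frac{y_{m-1}''}{y_{m-1}'}(\tilde\mu_i),
\end{equation}
then $L(\tilde\mu,\tilde h)$ has eigenvalues $x_1,\dots,x_{m-1}$. Its eigenpolynomials $\tilde f_j$ can be taken monic of degree $m-2$, and $\tr y_{m-1}-\tr\tilde f_j=\tr y_m-\tr f_j$.
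\end{lemma}

\begin{proof}
Equation \eqref{eq:up} is \eqref{eq:eigenpoly} for $f_m$. For $j<m$, the polynomial
\[
 g_j=f_j'f_m-f_jf_m'+(x_m-x_j)f_jf_m
\]
vanishes at every $\mu_i$, so $g_j=(x_m-x_j)y_m\tilde f_j$ for some polynomial $\tilde f_j$. The first two terms have combined degree at most $2m-4$. Hence $\tilde f_j$ is monic of degree $m-2$, and $\tr y_m+\tr\tilde f_j=\tr f_j+\tr f_m$. At a root of $f_m$, we have $g_j=-f_jf_m'$ and $g_j'=(f_m''/f_m'-x_m+x_j)g_j$. This is \eqref{eq:eigenpoly} for $\tilde f_j$ and $\tilde h$.
\end{proof}

Start now with distinct nodes $\lambda$ and vectors $h^1,h^2,h^3$ satisfying
\begin{equation}\label{eq:center}
 h^1+h^2+h^3+2s(\lambda)=0 .
\end{equation}
Let $x^\ell$ list the eigenvalues of $L(\lambda,h^\ell)$, and let $f^\ell_m$ be the corresponding monic eigenpolynomials. Put $y_n=P_\lambda$, and suppose that the descent can be repeated on each leg down to degree one.

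Comparing \eqref{eq:down} with \eqref{eq:up} at the next level gives, at the roots of $y^\ell_m$ with $m<n$,
\[
 x^\ell_m-x^\ell_{m+1}=\frac{(y^\ell_{m-1})'}{y^\ell_{m-1}}+\frac{(y^\ell_{m+1})'}{y^\ell_{m+1}}-\frac{(y^\ell_m)''}{(y^\ell_m)'} .
\]
This is \eqref{eq:bethe} on the legs. At the center, \eqref{eq:bethe} follows from \eqref{eq:center} and \eqref{eq:up}. We have therefore constructed a critical point, and the lemma shows that
\begin{equation}\label{eq:momenta}
 \tr y^\ell_m-\tr y^\ell_{m-1}=\tr\lambda-\tr f^\ell_m .
\end{equation}

\begin{lemma}[Genericity]\label{lem:generic}
For $(\lambda,h^1,h^2)$ outside a proper algebraic subset of $\C^{3n}$, and for every ordering of the eigenvalues, this construction can be carried out and gives a nondegenerate critical point.
\end{lemma}

\begin{proof}
The set of good data is constructible and is open in the usual topology. It suffices to show that it is nonempty. Fix real $h^1,h^2$ such that each of $h^1$, $h^2$ and $h^1+h^2$ has distinct coordinates. Take nodes $\lambda/\eps$, with $\lambda\in\cW$ fixed and $\eps\to0$. The eigenvalues on each leg converge to distinct limits.

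Consider a stage of the descent at which the nodes $\mu_i$ have mutual distances of exact order $1/\eps$. The off-diagonal entries of $L$ are $O(\eps)$, so its diagonal entries are within $O(\eps)$ of its eigenvalues, in some order. The eigenvector for an eigenvalue $x$ near $L_{rr}$ can be normalized by $v_r=1$. For $l\neq r$ it then has
\[
 v_l=\frac{1+o(1)}{(x-L_{ll})(\mu_l-\mu_r)} .
\]
Its eigenpolynomial has full degree and has one root at $\mu_l-(x-L_{ll})^{-1}+o(1)$ for each $l\neq r$. So the descent continues, and each new node is at a bounded nonzero distance from its own old node.

The coordinates of $t$ thus form $n$ clusters of bounded diameter, one around each $\lambda_i/\eps$. On each leg, a cluster has one element at every level from $n$ down to some lowest level, and different clusters have different lowest levels. The edges of nonzero weight within a cluster form a tree, with all weights equal to one.

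Take two clusters and one leg, and let $q$ be the larger of their lowest levels on it. The pairs of adjacent colors between the clusters number $(n-q+1)+(n-q)$. The pairs of equal non-central colors number $n-q$. Each leg therefore contributes total weight one. The center contributes $-2$, so the total weight between any two clusters is one.

In \eqref{eq:hess}, consider the trees that contain all the internal edges of the clusters. Their sum is
\[
 \prod_{e\text{ internal}}t_e^{-2}\cdot\eps^{2n-2}\Bigl(\sum_{T\text{ on }\{1,\dots,n\}}\ \prod_{\{i,j\}\in T}(\lambda_i-\lambda_j)^{-2}+o(1)\Bigr).
\]
Every other tree is smaller by a factor $O(\eps^2)$. Hence the Hessian determinant is nonzero for small $\eps$.
\end{proof}

\subsection{The branch through finite free convolution}
By Lemma~\ref{lem:cumulant}, the map $a\mapsto\delta_{a,0}$ is a local diffeomorphism on $\cW$, and $\delta_{a\boxplus b,0}=\delta_{a,0}+\delta_{b,0}$. The implicit function theorem gives an analytic solution $c=c(a,b,p)\in\cW$ of
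\[
 \delta_{c,p}=\delta_{a,p}+\delta_{b,p},\qquad c(a,b,0)=a\boxplus b .
\]
We consider it on a connected neighborhood $\cP$ of $\cW\times\cW\times\{0\}$ in the real space of triples $(a,b,p)$ with $p_1=0$. This space has dimension $3n-1$, as does $X$. Define on $\cP$
\begin{gather*}
 x=(a,b,c),\qquad h_a=\nabla F(a;p),\qquad h_b=\nabla F(b;p),\qquad h_c=\nabla F(c;p),\\
 \vartheta=\bigl(h_a+2s(a),\ h_b+2s(b),\ -h_c\bigr),
\end{gather*}
where $\nabla$ is the gradient in the first argument. Since $F(\,\cdot\,;0)=0$, we have $\vartheta=(2s(a),2s(b),0)$ at $p=0$.

On a nonempty open subset of $\cP$, the vector $p$ consists of the power sums of a small $\lambda\in\cW$. There \eqref{eq:tilt} holds. Pairing it with $\one$ and with $\lambda$, and using Lemma~\ref{lem:CM}(1), we obtain $x\in X$, $\tr h_c=0$, and
\begin{gather}
 \ip a{h_a}+\ip b{h_b}=\ip c{h_c},\label{eq:euler}\\
 \det(z-L(a,h_a))=\det(z-L(b,h_b))=\det(z-L(c,h_c)).\label{eq:lax}
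\end{gather}
The roots of the common polynomial have power sums $p$. By analyticity, all these statements hold throughout $\cP$.

\begin{proposition}[The concave potential]\label{prop:potential}
There are an open convex polyhedron $\cD\subset X$ and a concave $C^1$ function $\Phi$ on $\cD$, tending to $-\infty$ at the boundary, such that $d\Phi$ is a branch, $x(\cP)\subset\cD$, and $d\Phi\circ x=\vartheta$ on $\cP$. The set $x(\cP)$ has nonempty interior.
\end{proposition}

\begin{proof}
Work first with small $\lambda\in\cW$ of trace zero. Put $d_a=\nabla_\lambda\Lambda(a,\lambda)$, and define $d_b$ and $d_c$ in the same way. Take
\[
 h^1=d_a,\qquad h^2=d_b,\qquad h^3=-d_c-2s(\lambda).
\]
Then \eqref{eq:center} holds, and $L(\lambda,h^3)=-L(\lambda,d_c)^\T$. By Lemma~\ref{lem:CM}(2), the three spectra are $a$, $b$ and $-c$. The data $(\lambda,d_a,d_b)$ fill an open subset of $\{\tr\lambda=0\}\times\R^{2n}$, because $a\mapsto\delta_{a,p}$ is a local diffeomorphism. The construction of critical points is translation invariant in $\lambda$. So Lemma~\ref{lem:generic} gives a nondegenerate critical point on a nonempty open subset of $\cP$.

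We compute its eigenvalue from \eqref{eq:starvalue}, \eqref{eq:momenta} and \eqref{eq:trace}. On the first leg, the eigenvectors with coordinate sum one are the columns of $Q^{-1}$, where $Q$ is the matrix of Lemma~\ref{lem:CM}(2) for $(a,\lambda)$. They give $\lambda^\T Q^{-1}=(h_a+2s(a))^\T$. The second leg is identical. On the third leg, the eigenvectors are the rows of the matrix $Q$ for $(c,\lambda)$, and they give $Q\lambda=h_c$. Since $x^3=-c$, the eigenvalue is $\vartheta$.

A nondegenerate critical point is locally an analytic function of $x$. The same is then true of $p$, so the map $x\colon\cP\to X$ has a local left inverse here. It is a local diffeomorphism, because the dimensions agree. Thus $\vartheta$ defines a continuous joint eigenvalue on a ball in $Z$. Theorem~\ref{thm:concave} supplies $\cD$ and $\Phi$.

It remains to propagate the identity $d\Phi\circ x=\vartheta$. Let $\cP'$ be the interior of the set where $x\in\cD$ and this identity holds. It is nonempty. Take a ball in $\cP$ that meets $\cP'$, and a point of the intersection with $x\in Z$. Such a point exists because $x^{-1}(Z)$ is dense. Segments from this point are mapped to arcs. Along such a segment, $d\Phi\circ x$ and $\vartheta$ are analytic and agree initially, so they agree as long as $x$ stays in $\cD$. The derivative of $\Phi\circ x$ is therefore bounded, and $x$ cannot reach the boundary of $\cD$. The whole ball lies in $\cP'$. By connectedness, $\cP'=\cP$.
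\end{proof}

\section{The product formula}\label{sec:proof}

A covector on $X$ is a triple of vectors modulo $(\one,\one,-\one)$. At every point of $\cD$ with $a,b\in\cW$, we may therefore write uniquely
\[
 d\Phi=\bigl(h_a+2s(a),\ h_b+2s(b),\ -h_c\bigr),\qquad\tr h_c=0 .
\]
This agrees with the earlier notation on $x(\cP)$. The identities \eqref{eq:euler} and \eqref{eq:lax} are rational in $x$ and $d\Phi$, and they hold on an open subset of $\cD$. Continuing along segments from a point of $Z$ in that subset, we see that they hold wherever their terms are defined.

Since $\ip a{2s(a)}=n(n-1)$, equation \eqref{eq:euler} says that $d\Phi_x(x)=2n(n-1)$. This identity holds on all of $\cD$. Hence $\cD$ is a cone, and
\[
 \Phi(rx)=\Phi(x)+2n(n-1)\log r\qquad(r>0).
\]
Let $r\to\infty$ in the tangent inequality $\Phi(rx')\leq\Phi(x)+d\Phi_x(rx'-x)$. We obtain
\begin{equation}\label{eq:monotone}
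 d\Phi_x(x')\geq0\qquad(x\in\cD,\ x'\in\overline\cD).
\end{equation}

At $(a,b,a\boxplus b)$ the differential is $(2s(a),2s(b),0)$. After adding a constant, we may thus assume that $\Phi(a,b,a\boxplus b)=2\log\Delta(a)+2\log\Delta(b)$. Define
\[
 K(a,b)=\{c:(a,b,c)\in\cD\},\qquad I_{a,b}(c)=2\log\Delta(a)+2\log\Delta(b)-\Phi(a,b,c).
\]
Fix $a,b\in\cW$, and abbreviate these to $K$ and $I$. The function $I$ is convex, its gradient is $h_c$, and it tends to $+\infty$ at the boundary. Both $I$ and its gradient vanish at $a\boxplus b$, so $I\geq0$.

\begin{lemma}[The polytope]\label{lem:polytope}
The point $a\boxplus b$ is the only zero of $I$. The set $K$ is bounded and is contained in $\cW$.
\end{lemma}

\begin{proof}
The map $p\mapsto c(a,b,p)$ is injective near zero, because $p$ is recovered from the spectrum of $L(c,\nabla I(c))$. By invariance of domain, its image contains a neighborhood of $a\boxplus b$ in $K$. At a zero of $I$ in this neighborhood we have $h_c=0$. Then $L(c,h_c)$ is nilpotent, and $p=0$. So $a\boxplus b$ is an isolated zero, and by convexity it is the only one.

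If $K$ were unbounded, it would contain a ray starting at $a\boxplus b$, with some direction $\eta$. Then $(0,0,\eta)\in\overline\cD$. By \eqref{eq:monotone}, $I$ would be nonincreasing on the ray, which contradicts uniqueness.

If $K\not\subset\cW$, then $K$ meets a hyperplane $Y=\{c_i=c_j\}$. By \eqref{eq:lax}, the quantity $\tr L(c,h_c)^2=\tr L(a,h_a)^2$ is locally bounded on $K$. Approach a point of $K\cap Y$ at which no other coordinates coincide. Formula \eqref{eq:square} forces $(h_c)_i=(h_c)_j$ there, and by continuity this holds on all of $K\cap Y$. So the derivative of $I$ normal to $Y$ vanishes. A minimizer of $I$ on $K\cap Y$ exists, and it is then a global minimizer. This again contradicts uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (2) and (3) have been proved. For part (1), adding a constant vector to $\lambda$ changes both sides equally, so assume that $\tr\lambda=0$. For $r\geq0$, put
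\[
 m(r)=\max_{c\in K}\bigl\{\Lambda(c,r\lambda)-I(c)\bigr\}.
\]
The maximum is attained by Lemma~\ref{lem:polytope}. The function $m$ is continuous and convex, and $m(0)=0$.

Let $c$ be any maximizer for some $r\in(0,1]$. Then $h_c=\nabla_c\Lambda(c,r\lambda)$. By Lemma~\ref{lem:CM}(1) and \eqref{eq:lax}, both $L(a,h_a)$ and $L(b,h_b)$ have characteristic polynomial $P_{r\lambda}$. By Lemma~\ref{lem:CM}(3), the numbers $\ip a{h_a}$ and $\ip b{h_b}$ are eigenvalues of $H(a,r\lambda)$ and $H(b,r\lambda)$, respectively. By \eqref{eq:euler}, their sum is $\ip c{h_c}=E(c,r\lambda)$.

Let $g>0$ be a lower bound for the gaps below the top eigenvalues of $H(a,r\lambda)$ and $H(b,r\lambda)$, for $0\leq r\leq1$. We have shown the dichotomy
\begin{equation}\label{eq:gap}
 E(a,r\lambda)+E(b,r\lambda)-E(c,r\lambda)\in\{0\}\cup[g,\infty).
\end{equation}
We claim that the value is always zero. For small $r$ this is clear, since all three terms tend to zero uniformly for $c\in K$.

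The function $e(r)=(E(a,r\lambda)+E(b,r\lambda))/r$ extends continuously to $[0,1]$. Because $\Lambda(c,\cdot)$ is convex, $E(c,r\lambda)/r$ is a subgradient of $m$ at $r$. Suppose that the claim holds at some $r'<r$. Monotonicity of subgradients gives $E(c,r\lambda)/r\geq e(r')$. The expression in \eqref{eq:gap} is then at most $r(e(r)-e(r'))$. By uniform continuity, this is less than $g$ whenever $r-r'$ is below a fixed step size. Finitely many steps prove the claim on $(0,1]$.

It follows that $e(r)$ is a subgradient of $m$ at every $r\in(0,1]$. Hence
\[
 m(1)=\int_0^1e(r)\,dr=\Lambda(a,\lambda)+\Lambda(b,\lambda).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walsh}]
Let $c\in K\subset\cW$ be a maximizer at $\lambda$. By Theorem~\ref{thm:main}, the function $\Lambda(a,\cdot)+\Lambda(b,\cdot)-\Lambda(c,\cdot)$ is everywhere at least $-I(c)$, with equality at $\lambda$. Its gradient vanishes there, which is \eqref{eq:tilt}. By Lemma~\ref{lem:CM}(2), the matrix in the statement has spectrum $c$. This proves reality, simplicity and uniqueness. Commutativity and associativity follow from \eqref{eq:tilt}, since the gradient determines the spectrum.

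As $r\to0$, the maximizers at $r\lambda$ converge to the unique minimizer of $I$. For the other limit, we may assume $\lambda\in\cW$. On $\cW$, the convex functions $\lambda\mapsto\Lambda(a,r\lambda)/r$ converge to $\ip a\lambda$ as $r\to\infty$, so their gradients converge to $a$. The same holds for $b$. The matrix in the statement, taken at $r\lambda$, therefore converges to $\diag(a+b)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:crystal}]
The Dunkl operators in the variable $k\lambda$ are
\[
 T_i=\frac1k\,\partial_{\lambda_i}+\sum_{j\neq i}\frac{1-(ij)}{\lambda_i-\lambda_j},
\]
and $f(T)J_k(c,k\lambda)=f(c)J_k(c,k\lambda)$ for every $c$. By \eqref{eq:product}, the numerator in the corollary is $f(T)[J_k(a,k\lambda)J_k(b,k\lambda)]$.

On symmetric functions, $f(T)$ acts as a finite sum $\sum_\rho q_\rho(\lambda,1/k)\,k^{-|\rho|}\partial_\lambda^\rho$. Its coefficients are polynomial in $1/k$ and regular at simple $\lambda$. By Lemma~\ref{lem:limit} and the Leibniz rule, the ratio converges to $\sum_\rho q_\rho(\lambda,0)(d_a+d_b)^\rho$. The same lemma, applied to $J_k(c,k\lambda)$, gives $f(c)=\sum_\rho q_\rho(\lambda,0)d_c^\rho$. For $c=a\boxplus^\lambda b$ we have $d_c=d_a+d_b$, so the two sums agree.
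\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sub}]
For $a,b\in\cW$, take $c=a\boxplus b$ in Theorem~\ref{thm:main}(1). Continuity and symmetry give the general inequality. Equality holds for constant $\lambda$. Conversely, normalize $\tr\lambda=0$ and suppose that equality holds. Then $c=a\boxplus b$ is a maximizer, so $\nabla_c\Lambda(c,\lambda)=\nabla I(c)=0$. By Lemma~\ref{lem:CM}(1), $P_\lambda(z)=z^n$.
\end{proof}

\section{Further questions}

The polytope $K(a,b)$ was defined by continuing one eigenvalue until it meets a pole. Example~\ref{ex:two} suggests a direct description.

\begin{question}[The support]
Is $K(a,b)$ the interior of Horn's polytope for every $n$?
\end{question}

Corollary~\ref{cor:sub} compares integrals of the top eigenvalue $E$. In rank one, the inequality of \cite{MSS} holds before integration.

\begin{question}[The unintegrated inequality]
Is $E(a\boxplus b,\lambda)\leq E(a,\lambda)+E(b,\lambda)$ for all $\lambda\in\R^n$?
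\end{question}

Finally, Theorem~\ref{thm:main} provides a candidate for the leading term of $\beta$-addition on the whole polytope, including the spectra that no real tilt reaches.

\begin{question}[Low temperature]
On compact subsets of $K(a,b)$, is $\nu^k_{a,b}$ given for large $k$ by a positive density of the form $\exp(-kI_{a,b}+O(\log k))$?
\end{question}

An affirmative answer, together with estimates that are uniform up to the boundary and in $(a,b)$, would be a route to the positivity conjecture for large $\beta$ in each degree.

\end{document}
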